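# Slope stability and the deformed birational models of $(T^*E)^{[n]}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove DeHority's theorem that moduli spaces of framed Bridgeland stable objects on noncommutative ruled surfaces over an elliptic curve $E$ give semiprojective deformations of the birational models of $(T^*E)^{[n]}$, with walls labelled by elliptic roots. Our stability conditions are slope stability for pairs of sheaves on $E$, and our moduli spaces are GIT quotients. No sheaf theory on noncommutative surfaces is needed.

## 1 Introduction

A Nakajima quiver variety depends on two parameters. One changes its birational model, the other deforms it, and a single root system locates the walls for both. DeHority [D, Conjecture 1.5] proposed the same picture for Hilbert schemes of points on a series of equivariant elliptic surfaces. The main theorem [D, Theorem 1.6] is the case of type $A_{-1}$, where the surface is $X=T^*E$ for a complex elliptic curve $E$. We give a more elementary proof of that theorem.

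### 1.1 Moduli spaces of framed objects

Let $\mathscr D$ be the family of dg-categories over $S=\mathfrak h^{ell}\simeq\mathbb C^2$ used in [D] and recalled in Section 2. Its central fiber is $D^b(E\times\mathbb P^1)$. Each object has a restriction to the curve at infinity $D\simeq E$, and an *$F$-framing* is an isomorphism of this restriction with $F$.

The elliptic roots of type $A_{-1}$ form the lattice $K_{num}(E)$, identified with the classes of objects whose restriction vanishes. Put $\langle-,-\rangle=-\chi(-,-)$. A quasiprojective $\mathbb C^*$-scheme is *semiprojective* if its fixed locus is proper and all limits $\hbar\to0$ exist.

**Theorem 1.1.** *Let $F$ be a stable sheaf on $E$, and let $v$ be a class restricting to $[F]$ with $n=\langle v,v\rangle/2\ge1$. Let $\mathcal W$ be the set of rational numbers with denominator at most $n$. There is a set $U$ of stability conditions on $\mathscr D$ over $S$, with a surjection $U\to\mathbb R$, $\sigma\mapsto\mu$, such that the moduli space $M_\mu$ of $F$-framed $\sigma$-semistable objects of class $v$ depends only on $\mu$, and the following hold.*

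1. *Every $M_\mu$ is quasiprojective over $S$ and semiprojective. For $\mu\notin\mathcal W$ it parametrizes stable objects, is smooth over $S$, and depends only on the component of $\mathbb R\setminus\mathcal W$ containing $\mu$.*
2. *The central fibers $M_{\mu,0}$ with $\mu\notin\mathcal W$ are smooth K-trivial birational models of $X^{[n]}$, projective over $\mathbb A^n$, and every such model occurs. Any two are $\mathbb C^*$-equivariantly deformation equivalent. If $F$ is a bundle, the space $M^{tf}(v;F)$ of framed torsion-free sheaves is one of them.*
3. *For $n\ge2$, the set $\mathcal W$ is in bijection with the walls of singular birational models in $N^1(M_{\mu,0}/\mathbb A^n)_{\mathbb R}$, and with the primitive roots $\beta$ satisfying $0<\langle\beta,v\rangle\le\langle v,v\rangle/2$. The wall contractions for $\beta$ fail to be biregular exactly over the root hyperplane $S_\beta\subset S$.*

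Part 1) is Corollary 4.3, Theorem 4.6 and Proposition 5.2. Parts 2) and 3) are completed by Theorems 5.3–5.5. For $n=1$ there are no singular models.

As in [D], the theorem asserts the existence of $U$. We choose $U$ differently and do not compare the two choices. Also, $N^1(X^{[n]}/\mathbb A^n)$ is treated as a plane in [D]. It contains a third class, pulled back along the sum map to $E$, and the planar picture holds modulo that class (Theorem 5.4).

### 1.2 Relation with earlier work

The only earlier proof we know is the one in [D]. It builds tilt stability from Rains's theory of sheaves on noncommutative surfaces and a Bogomolov inequality obtained by degeneration. It then uses the existence and positivity theorems for moduli spaces in [BL+], the projectivity of the Uhlenbeck wall, the behavior of tilt stability under Fourier–Mukai transforms, and the classification of walls for K3 surfaces [BM]. We need none of these. Nor do we use the recent general theorems [L+, MY], which concern commutative schemes.

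Following Ben-Zvi and Nevins [BN1], an object of $\mathscr D$ is a map $\Xi a\to b$, where $a,b\in D^b(E)$ and $\Xi a$ is a self-extension of $a$. Such a map automatically respects the Harder–Narasimhan filtrations of $a$ and $b$. Slope stability for the pair therefore has the support property and boundedness on all fibers at once. One estimate, Lemma 4.1, then determines the walls.

Several ideas are borrowed.

- The slope is that of holomorphic triples [BG]. Related glued stability conditions appear in [CP, MRR, U]. The large parameter forcing equal ranks is modelled on the $\phi$-connections of [IIS].
- Transforming $F$ to a point is the passage to parabolic Higgs bundles in [GNR, BN2, G].
- The GIT construction follows [AK], semistable reduction is Langton's, and the slope bound in Proposition 4.2 adapts [N].
- Our $\mu$-semistability is a version of Yoshioka's $\lambda$-stability [Y].
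- The symmetries of §2.2 and the hyperplanes of §2.3 appear in [D]. The reduction of each wall to a Gieseker–Uhlenbeck wall is used in [Y, D].

## 2 Non-commutative surfaces

Fix $p\in E$ and a trivialization of $T_E$. Statements about individual objects refer to a geometric fiber over $S$.

### 2.1 Koszul data

Let $S=\operatorname{Ext}^1_{E\times E}(\mathcal O_\Delta,\mathcal O_\Delta)=H^1(\mathcal O_E)\oplus H^0(T_E)$. The universal extension is the kernel of an exact functor $\Xi$, with natural exact sequences $0\to c\to\Xi c\to c\to0$.

The objects of $\mathscr D$ are triples $\mathcal E=(a,b,\eta)$, with $a,b$ perfect complexes on $E\times S$ and $\eta:\Xi a\to b$. Morphisms fit into a triangle
$$R\mathrm{Hom}(\mathcal E,\mathcal E')\to R\mathrm{Hom}(a,a')\oplus R\mathrm{Hom}(b,b')\to R\mathrm{Hom}(\Xi a,b').\tag{2.1}$$
This is the Koszul description of the noncommutative ruled surface [BN1, R], and we take it as the definition.

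Let $\iota:a\to\Xi a\to b$ be the composite, and put $\mathcal E|_D=\operatorname{Cone}(\iota)$. Call $\mathcal E$ *compact* if $\iota$ is an isomorphism. The class of $\mathcal E$ is $([a],[b])$, and a root $\beta$ has class $(\beta,\beta)$. By (2.1), $n=\chi(a,F)$ and $\langle\beta,v\rangle=\chi(\beta,F)$.

Pulling the extension back by a scalar $\hbar$ gives a map $\Xi_{\hbar s}\to\Xi_s$. Composing it with $\eta$ defines the $\mathbb C^*$-action. This operation preserves $(a,b,\iota)$ and still makes sense for $\hbar=0$.

For $s\in H^1(\mathcal O_E)$, the functor $\Xi_s$ is tensor product with a rank two bundle. Its projectivization $q:Y_s\to E$ has a section $D$ with trivial normal bundle, and $K_{Y_s}=-2D$. The projective bundle theorem identifies $D^b(Y_s)$ with $\mathscr D_s$ by $\mathcal E\mapsto(Rq_*\mathcal E(-D),Rq_*\mathcal E)$, compatibly with restriction to $D$.

### 2.2 Filtrations and derived equivalences

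Order the shifts of semistable sheaves on $E$ first by shift and then by slope, torsion sheaves having slope $\infty$. Comparisons with a real number $\nu$ refer to the position of unshifted bundles of slope $\nu$.

The functor $\Xi$ preserves the semistable objects of each phase. Hence the Harder–Narasimhan (HN) filtrations of $a$ and $b$ combine into a filtration $\mathcal E_{>\nu}=(a_{>\nu},b_{>\nu})$ of $\mathcal E$, the *slope filtration*. Similarly, by (2.1), a heart $\mathcal A\subset D^b(E)$ gives a heart $\mathcal K(\mathcal A)$ of triples with $a,b\in\mathcal A$. Write $\mathcal K=\mathcal K(\operatorname{Coh}E)$.

The slope factors of a compact object are compact. Let $\mathcal T_{>\nu}$, $\mathcal T_\nu$ and so on denote the compact objects whose factors lie in the indicated range.

Autoequivalences of $D^b(E)$ preserve semistable objects and their order, and act transitively on the shifts of stable sheaves (see [B, §9]). Conjugation by an autoequivalence $\Phi$ fixes the kernel $\mathcal O_\Delta$, so it acts linearly on $S$. Therefore $(a,b,\eta)\mapsto(\Phi a,\Phi b,\Phi\eta)$ is an equivalence of $\mathscr D$ covering this action.

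By Grothendieck duality, $\operatorname{Hom}(\Xi a,b)=\operatorname{Hom}(\Xi,a^\vee\boxtimes b[1])$. Exchanging the factors of $E\times E$ thus gives an anti-equivalence $\mathbb D(a,b)=(b^\vee,a^\vee)$, which dualizes $\iota$ and again covers a linear automorphism of $S$. Both symmetries commute with $\mathbb C^*$.

### 2.3 Root hyperplanes

For a primitive class $\beta$ of rank $k$ and degree $e$, put $S_\beta=\{ks_1+es_2=0\}$. Here $s_1,s_2$ are suitably scaled coordinates on the two summands of $S$.

**Lemma 2.2.** *The category $\mathcal T_{e/k}$ is nonzero over $s$ if and only if $s\in S_\beta$.*

*Proof.* A compact object with $a=c$ is a splitting of the extension $\Xi_sc$. The class of this extension is $s_1\,\mathrm{id}+s_2\,\mathrm{at}(c)$, where $\mathrm{at}$ is the Atiyah class. Its trace is $s_1\operatorname{rk}c+s_2\deg c$, which proves necessity. For stable $c$ the trace is an isomorphism by Serre duality, which proves sufficiency. ∎

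## 3 Bridgeland stability conditions

### 3.1 Slope stability over points

For real $\alpha>0$ define a stability function on $\mathcal K$ by
$$Z_\alpha(\mathcal E)=-\deg(a\oplus b)-\alpha(\operatorname{rk}a-\operatorname{rk}b)+i\operatorname{rk}(a\oplus b).$$
The *slope* of $\mathcal E$ is $-\operatorname{Re}Z_\alpha/\operatorname{Im}Z_\alpha$. HN filtrations exist because $\mathcal K$ is noetherian and the rank is discrete [MS, Proposition 4.10]. By uniqueness they commute with field extensions, as in [HL, 1.3.7]. Denote the resulting collection on the fibers by $\sigma_\alpha$.

An object of slope $\nu<\infty$ is semistable exactly when
$$\theta(\mathcal E')=\deg a'-(\nu-\alpha)\operatorname{rk}a'+\deg b'-(\nu+\alpha)\operatorname{rk}b'$$
is nonpositive on all of its subobjects $\mathcal E'$.

**Lemma 3.1.** *(a) If $\mathcal E$ is semistable of slope $\nu<\infty$, then the HN slopes of $a\oplus b$ lie in $[\nu-\alpha,\nu+\alpha]$.*

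*(b) Objects of $\mathcal T_\nu$ are semistable of slope $\nu$. They are stable when $a$ is a stable bundle.*

*Proof.* The slope of a triple differs from that of $a\oplus b$ by at most $\alpha$. For (a), apply this to the first and last factors of the slope filtration. For (b), note that subobjects of a compact object have $\operatorname{rk}a'\le\operatorname{rk}b'$. ∎

### 3.2 Harder–Narasimhan structures

Quotients of a triple form a closed subscheme of a product of two Quot schemes, so Langton's argument [HL, 2.B] applies. We recall it.

**Lemma 3.2.** *Let $\mathcal E$ be a flat family in $\mathcal K$ over a discrete valuation ring $(R,\varpi)$, with semistable generic fiber. Then some subobject with the same generic fiber has semistable special fiber.*

*Proof.* We may assume that the rank is positive. Put $\mathcal E^0=\mathcal E$. Let $B^i$ be the smallest subobject of the special fiber $\mathcal E^i_0$ maximizing $\theta$, let $G^i$ be the quotient, and put $\mathcal E^{i+1}=\ker(\mathcal E^i\to G^i)$. There are exact sequences
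$$0\to G^i\to\mathcal E^{i+1}_0\to B^i\to0.$$
Since $\theta\le0$ on subobjects of $G^i$, we have $\theta(B^{i+1})\le\theta(B^i)$. In case of equality, $B^{i+1}\to B^i$ is onto and its kernel has $\theta=0$, so the kernel is zero or has positive rank.

The values $\theta(B^i)$ lie in a discrete set and the ranks are bounded. After dropping finitely many terms we therefore have $B^{i+1}\simeq B^i$ and $\varpi:G^i\simeq G^{i+1}$ for all $i$. The quotients $\mathcal E^0/\mathcal E^j$ are then flat over $R/\varpi^j$ and define an $\widehat R$-point of the Quot scheme. Its generic point is a quotient with $\theta=-\theta(B^0)$. Semistability forces $B^0=0$. ∎

As in [D], we read the definition of a stability condition over a base [BL+, Definition 1.1] verbatim for $\mathscr D$, and check its five conditions directly.

**Proposition 3.3.** *The collection $\sigma_\alpha$ is a stability condition over $S$.*

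*Proof.* 1) The central charge is clearly locally constant in families.

2) By Lemma 3.1(a), the ranks and degrees of $a$ and $b$ are at most $(1+\alpha)|Z_\alpha(\mathcal E)|$ in absolute value for semistable $\mathcal E$. This is a uniform support property.

3) By the same lemma, the sheaves $a,b$ of semistable objects in a fixed class are bounded. The maps $\eta$ form a scheme of finite type over their parameter space. This gives boundedness.

4) In a family of finite type, lying in $\mathcal K$ is open and the degrees of quotient sheaves are bounded below. So destabilizing quotients have finitely many classes. Properness of Quot schemes gives openness of semistability and of geometric stability.

5) Over a Dedekind scheme $T$ we need a slicing of $\mathscr D_T$, local on $T$, which induces the given slicings on the fibers. Let the slice of slope $\nu$ be generated under extensions by flat families with all fibers semistable of slope $\nu$, and by semistable objects of slope $\nu$ on closed fibers. Only the existence of HN filtrations needs proof.

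Let $\mathcal E$ be a triple of sheaves over $T$. Choose a flat subobject $A$ extending the first HN step of the generic fiber. By 4) and Lemma 3.2 we can shrink $A$ until all its fibers are semistable. Repeat with $\mathcal E/A$, until the quotient is supported over finitely many points.

That quotient has an HN filtration for the additive extension of $Z_\alpha$. Each factor $G$ lies in a slice, as one sees by filtering it by the images of powers of uniformizers. If $G$ has larger slope than a flat factor $A$, then $\operatorname{Ext}^1(G,A)=\operatorname{Hom}(G,A_K/A)=0$, where $K$ is the function field. So $G$ can be moved in front of $A$. Sorting the factors in this way gives the HN filtration. ∎

### 3.3 Moduli spaces

For a family of objects, the rule $\chi(u,a)\mapsto\det R\mathrm{Hom}(u,a)$, together with the same rule for $b$, extends to a linear map $\lambda$ from linear forms in $([a],[b])$ to numerical divisor classes on the base. It commutes with the equivalences $\Phi$.

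We use King's theorem [K]. Let $\Theta$ be a rational weight vanishing on a dimension vector of a quiver. The representations with $\Theta\le0$ on all subrepresentations form the GIT semistable locus for $\bigotimes\det^{-\Theta}$. The closed orbit in an orbit closure is the direct sum of the Jordan–Hölder factors.

We also use an elementary fact.

$(\ast)$ *Suppose an invariant locally closed subscheme of a semistable locus contains the closed orbit in each of its orbit closures. Then it has a good quotient, which is locally closed in the GIT quotient.*

Indeed, such a subscheme and its boundary have disjoint images in the quotient.

**Proposition 3.4.** *For rational $\alpha$, the $\sigma_\alpha$-semistable objects of a fixed class of finite slope $\nu$ form a stack $[Q/G]$ with a good quotient quasiprojective over $S$. Its points are S-equivalence classes, and $\lambda(-\theta)$ comes from an ample class on it.*

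*Proof.* Put $P_m=(\mathcal O(-mp),\Xi\mathcal O(-mp),\mathrm{id})\oplus(0,\mathcal O(-mp),0)$, so that
$$\operatorname{Hom}(P_m,\mathcal E)=H^0(a(mp))\oplus H^0(b(mp)).$$
Subspaces, bases and tensor products below respect the two summands. For $m'>m$ the $\mathbb C[S]$-module $H=\operatorname{Hom}(P_{m'},P_m)$ is free. A basis of $H$ makes
$$\Gamma\mathcal E=(V,W)=(\operatorname{Hom}(P_m,\mathcal E),\operatorname{Hom}(P_{m'},\mathcal E))$$
a representation of a fixed quiver with four vertices.

Let $r=\operatorname{rk}(a\oplus b)$ and fix $m$ with $m+\nu-\alpha>2(\alpha+1)r$. By Lemma 3.1, $(a\oplus b)(mp)$ is globally generated with no $H^1$ whenever $\mathcal E$ is semistable. For $V'\subset V$, let $\mathcal E'$ be the image of $V'\otimes P_m\to\mathcal E$. The kernels of these maps form a bounded family, so for $m'\gg m$ their twists by $m'p$ are globally generated with no $H^1$. Consequently $V'$ generates the subrepresentation $(V',\operatorname{Hom}(P_{m'},\mathcal E'))$, and
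$$\mathcal E=\operatorname{coker}\big(\ker(V\otimes H\to W)\otimes P_{m'}\to V\otimes P_m\big).$$

This formula holds in flat families. Its right side makes sense for any representation with $V\otimes H\to W$ onto. Let $Q\subset\operatorname{Rep}\times S$ be the locus where it defines a flat family of semistable objects of the given class, with $(V,W)\to\Gamma\mathcal E$ an isomorphism. By flattening stratification $Q$ is locally closed, and our stack is $[Q/G]$ for the base change group $G$.

Put $y_a=(m+\nu-\alpha)/(m'-m)$ and $y_b=(m+\nu+\alpha)/(m'-m)$. We may assume that both lie in $(0,1)$. Define
$$\Theta=\sum_{c=a,b}\big((1+y_c)\dim V_c-y_c\dim W_c\big).$$
By Riemann–Roch, every subrepresentation satisfies
$$\Theta(V',W')\le\theta(\mathcal E')+2h^1\big((a'\oplus b')(mp)\big).$$
The last $h^1$ is at most $r$, because the sheaf is globally generated. If it is nonzero, then $a'\oplus b'$ has an HN slope at most $-m$. In that case $\theta(\mathcal E')\le2\alpha r-(m+\nu-\alpha)<-2r$, so $\Theta(V',W')<0$. Otherwise $\Theta(V',W')\le\theta(\mathcal E')\le0$.

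Thus $\Gamma\mathcal E$ is semistable, and its subrepresentations of weight zero are exactly the $\Gamma\mathcal E'$ with $\theta(\mathcal E')=0$. So $\Gamma$ preserves Jordan–Hölder filtrations and $(\ast)$ applies. The GIT polarization has class $\lambda(-\theta)$. ∎

## 4 Stability and quasiprojectivity for framed objects

### 4.1 The space $U$

After an autoequivalence we may assume $F=\mathcal O_p$. Then $[a]=(n,d)$ and $[b]=(n,d+1)$ for some $d$. For $\mu\in\mathbb R$ and $N>0$ put
$$\deg_\mu=\deg-\mu\operatorname{rk},\qquad\epsilon=2d+1-2n\mu,\qquad\rho=N\operatorname{rk}+\epsilon\deg_\mu,$$
$$\theta(\mathcal E')=\deg_\mu(a'\oplus b')+\rho(a')-\rho(b').$$
Then $\theta(v)=0$.

If $\epsilon\ne0$, require $\nu_0=\mu-N/\epsilon$ to be rational. For $\epsilon>0$, let $\mathcal A$ be the heart generated by the sheaves with slopes $>\nu_0$ and the shifts $c[1]$ of the sheaves with slopes $\le\nu_0$. For $\epsilon<0$ take the shift of this heart by $[-1]$, and for $\epsilon=0$ take $\operatorname{Coh}E$. In each case $-\deg_\mu+i\rho$ is a stability function on $\mathcal A$. Define
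$$\sigma_{\mu,N}=\big(-\theta+i\rho(a\oplus b),\ \mathcal K(\mathcal A)\big).$$

Some autoequivalence carries $\mathcal A$ to $\operatorname{Coh}E$ and $\rho$ to a positive multiple of the rank. It carries $\sigma_{\mu,N}$ to some $\sigma_\alpha$, up to a linear change of central charge preserving the heart. Moreover $\alpha$ is rational if $\mu$ and $N$ are. So Section 3 applies to $\sigma_{\mu,N}$. We let $U$ consist of the $\sigma_{\mu,N}$ with $N$ large enough for Proposition 4.2.

The functor $\mathbb D$ preserves $\mathcal O_p$-framed objects. It replaces $(d,\mu,\epsilon,\theta)$ by $(-d-1,-\mu,-\epsilon,-\theta)$ and preserves $\rho$. It is exact on the objects of $\mathcal K(\mathcal A)$ having no slope factor with $\rho=0$, and these suffice to test semistability. So $\mathbb D$ preserves semistable objects, and we may always reduce to $\epsilon\ge0$.

### 4.2 Analysis of stability

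Call a subobject $\mathcal E'\subset\mathcal E$ in $\mathcal K$ *balanced* if $\operatorname{rk}a'=\operatorname{rk}b'$.

**Lemma 4.1.** *Assume $\epsilon\ge0$, fix $C>0$, and take $N$ large in terms of $v,\mu,C$. Let $\mathcal E\in\mathcal K$ have class $v$. Suppose that $\iota$ is generically bijective and that $\deg_\mu\le C$ on all subsheaves of $a\oplus b$. Then $\mathcal E\in\mathcal K(\mathcal A)$, and every subobject $\mathcal E'$ in $\mathcal K(\mathcal A)$ with $\theta(\mathcal E')\ge0$ is a balanced subobject in $\mathcal K$.*

*Proof.* Quotients of $a\oplus b$ have $\deg_\mu\ge-C$, so $a,b\in\mathcal A$ for large $N$. Their subobjects $a',b'$ in $\mathcal A$ are sheaves.

In $\mathcal A$, the kernel of $a'\to b'$ embeds in $\ker\iota$, a torsion sheaf of length at most $C$. Since $\rho\ge0$ on $\mathcal A$, we get $\rho(a')-\rho(b')\le\epsilon C$. Hence
$$\deg_\mu(a'\oplus b')\ge-\epsilon C.$$
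The kernel of the sheaf map $a'\oplus b'\to a\oplus b$ lies in $\mathcal A[-1]$. If it were nonzero, we would have $\epsilon>0$ and $\deg_\mu(a'\oplus b')\le C-N/\epsilon$, which is impossible for large $N$.

So $a',b'$ are subsheaves, and both have $\deg_\mu$ in $[-(1+\epsilon)C,C]$. Therefore $\theta(\mathcal E')=N(\operatorname{rk}a'-\operatorname{rk}b')+O(1)$, which forces $\operatorname{rk}a'\ge\operatorname{rk}b'$. The reverse inequality holds because $\iota$ is generically injective. ∎

Call a framed object *$\mu$-semistable* if $\operatorname{Hom}(\mathcal T_{>\mu},\mathcal E)=0=\operatorname{Hom}(\mathcal E,\mathcal T_{<\mu})$.

**Proposition 4.2.** *Assume $\epsilon\ge0$ and take $N$ large in terms of $v,\mu$. For a framed object $\mathcal E$ of class $v$ the following are equivalent.*

*(i) $\mathcal E$ is $\sigma_{\mu,N}$-semistable.*

*(ii) $\mathcal E$ is $\mu$-semistable.*

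*(iii) $\mathcal E\in\mathcal K$, its compact subobjects have $\deg_\mu\le0$, and its compact quotients have $\deg_\mu\ge0$.*

*In that case, if $\mathcal E'\subset\mathcal E$ in $\mathcal K(\mathcal A)$ has $\theta=0$, then $\mathcal E'$ or $\mathcal E/\mathcal E'$ lies in $\mathcal T_\mu$ and has rank at most $n$.*

*Proof.* (i)⇒(ii). The class $v$ puts $\mathcal E$ in an even shift of the heart, and the framing shows that the shift is zero. So $\mathcal E$ has phase $1/2$. By Lemma 3.1(b), the phases in $\mathcal T_{>\mu}$ are larger and those in $\mathcal T_{<\mu}$ are smaller.

(ii)⇒(iii). The truncations $\tau_{\le-1}\mathcal E$ and $\tau_{\ge2}\mathcal E$ are compact, so they vanish. There remains an exact sequence
$$0\to H^0a\to H^0b\to\mathcal O_p\to H^1a\to H^1b\to0.$$
Suppose $H^1\mathcal E\ne0$. By (ii) it has no nonzero compact quotient. Its torsion-free quotient is compact, so $H^1\mathcal E$ is torsion and not compact. The sequence then shows that $H^0\mathcal E$ is compact. But $\deg_\mu H^0b\ge\deg_\mu b=(1+\epsilon)/2>0$, so the first slope factor of $H^0\mathcal E$ violates (ii). Hence $\mathcal E\in\mathcal K$. The two inequalities follow in the same way from slope filtrations.

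(iii)⇒(i). Let $\mathcal E'$ be balanced, and let $l$ be the length of $b'/a'$. Then
$$\theta(\mathcal E')=2\deg_\mu b'-(1+\epsilon)l.$$
We claim that $\theta(\mathcal E')\le0$, with equality only if $\mathcal E'$ or $\mathcal E/\mathcal E'$ is compact.

- If $l=0$, then $\mathcal E'$ is compact and (iii) applies.
- If $\mathcal E/\mathcal E'$ is torsion-free, then $\iota$ is injective on it. The lengths of the cokernels of $\iota$ on $\mathcal E'$ and $\mathcal E/\mathcal E'$ therefore add up to $1$. So one of the two is compact and (iii) applies.
- In the remaining case, saturating $\mathcal E'$ enlarges $b'$ or lowers $l$, and never raises $l$. So it strictly increases $\theta$.

This proves the claim.

Next we bound subsheaves. The sheaf $a\oplus b$ has at most $2n$ finite HN slopes, so for some $\nu\in[\mu,\mu+2n]$ none lies in $(\nu-1,\nu]$. The map $b(-p)\to b$ factors through $a$ and sends $b_{>\nu}(-p)$ into $a_{>\nu-1}=a_{>\nu}$. Hence $\mathcal E_{>\nu}$ is balanced, with torsion-free quotient. The claim gives $2\deg_\mu b_{>\nu}\le1+\epsilon$. It follows that all subsheaves of $a\oplus b\subset b\oplus b$ have $\deg_\mu\le C=1+\epsilon+4n^2$.

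Lemma 4.1 and the claim now give (i). They also give the last assertion, since a compact semistable object of phase $1/2$ lies in $\mathcal T_\mu$ by Lemma 3.1(b). ∎

By duality, (i)⇔(ii) and the last assertion hold for all $\mu$. Let $\mathfrak M_\mu$ be the stack of framed $\mu$-semistable objects of class $v$. Write $\mu^\pm$ for numbers slightly larger and smaller than $\mu$.

**Corollary 4.3.** *For $\mu\notin\mathcal W$, the stack $\mathfrak M_\mu$ consists of stable objects and is locally constant in $\mu$. For every $\mu$,*
$$\mathfrak M_{\mu^+}=\{\mathcal E\in\mathfrak M_\mu:\operatorname{Hom}(\mathcal E,\mathcal T_\mu)=0\},\qquad\mathfrak M_{\mu^-}=\{\mathcal E\in\mathfrak M_\mu:\operatorname{Hom}(\mathcal T_\mu,\mathcal E)=0\},$$
*and objects lying in both are $\sigma_{\mu,N}$-stable.*

*Proof.* After applying $\mathbb D$ if necessary, $\epsilon\ge0$ at both parameters being compared. The comparison follows from (ii)⇔(iii), since only ranks at most $n$ occur in (iii). Stability follows from the last assertion of Proposition 4.2. ∎

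### 4.3 Quasiprojectivity and semiprojectivity

Put $\ell_\mu=-\lambda(\deg_\mu a)$, so that $\ell_\mu=(1-\mu)\ell_0+\mu\ell_1$.

**Proposition 4.4.** *The stack $\mathfrak M_\mu$ has a good moduli space $M_\mu$, quasiprojective over $S$, and equals it if $\mu\notin\mathcal W$. For rational $\mu$, the class $\ell_\mu$ comes from an ample class on $M_\mu$.*

*Proof.* By Corollary 4.3 we may take $\mu$ and $N$ rational. In the scheme $Q$ of Proposition 3.4, the locus where $\mathcal E|_D$ is a sheaf of length one is open. Proposition 4.2 applies with any point of $E$ in place of $p$. It shows that all but one of the Jordan–Hölder factors of such an object are compact, so their sum lies in the same locus. Hence $(\ast)$ applies.

Support at $p$ is a closed invariant condition, and the choice of framing removes the scalar automorphisms. In a framed family $a$ and $b$ differ by the constant sheaf $\mathcal O_p$, so $\lambda(-\theta)=2\ell_\mu$. ∎

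The inclusions in Corollary 4.3 induce the *wall contractions* $\pi^\pm:M_{\mu^\pm}\to M_\mu$.

**Lemma 4.5.** *Assume $\epsilon\ge0$. Let $(R,\varpi)$ be the local ring of a point on a smooth curve mapping to $S$. Let $\mathcal E$ be an $R$-flat family in $\mathcal K$ with generic fiber in $\mathfrak M_\mu$. If $\iota$ is generically bijective on the special fiber $\mathcal E_0$, then the generic fiber extends to an $R$-point of $\mathfrak M_\mu$.*

*Proof.* Since $\mathfrak M_\mu$ does not depend on $N$, we may enlarge $N$ until Lemma 4.1 applies to $\mathcal E_0$. Working in $\mathcal K(\mathcal A)$, choose a semistable model $\mathcal E'$ by Lemma 3.2.

Let $I_j\subset\mathcal E_0$ be the image of $\mathcal E\cap\varpi^{-j}\mathcal E'$, and let $J_j\subset\mathcal E'_0$ be the image of $\mathcal E'\cap\varpi^j\mathcal E$. These are finite filtrations, and $\varpi^j$ induces $I_j/I_{j-1}\simeq J_j/J_{j+1}$. Hence
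$$\theta(I_j)=\theta(\mathcal E'_0/J_{j+1})\ge0,$$
so every $I_j$ is a balanced subobject in $\mathcal K$. It follows that $\mathcal E'_0\in\mathcal K$ and that its map $\iota$ is generically bijective.

If this map had a nonzero kernel $c$, then $(c,\eta(\Xi c))$ would be a torsion subobject whose second term is no longer than its first. It would have $\theta>0$, a contradiction. So $\mathcal E'|_D$ is a flat family of sheaves of length one. It is supported at $p$ generically, hence everywhere. The framing extends after rescaling. ∎

**Theorem 4.6.** *Every $M_\mu$ is semiprojective, and the maps $\pi^\pm$ are proper. There is a proper equivariant map $h:M_{\mu,0}\to\mathbb A^n$ commuting with $\pi^\pm$.*

*Proof.* We may assume $\epsilon\ge0$ at the parameters involved. Lemma 4.5 gives the valuative criterion for $\pi^\pm$. Applied to the family $\hbar\cdot\mathcal E$, $\hbar\in\mathbb A^1$, it gives the limits as $\hbar\to0$.

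Over $0\in S$ we have $\eta=(\iota,\varphi)$. As a sheaf on $E\times\mathbb P^1$, $\mathcal E$ is the cokernel of $x\iota-\varphi:a\boxtimes\mathcal O(-1)\to b\boxtimes\mathcal O$. Its determinant divisor lies in $|\mathcal O(p)\boxtimes\mathcal O(n)|$ and does not contain $D$. So this divisor is $\{p\}\times\mathbb P^1$ plus $n$ fibers over points of $\mathbb A^1$. These points define $h$, which is thus the characteristic polynomial of $\iota^{-1}\varphi$ at the generic point of $E$.

To check properness, take a point over the fraction field of $R$ whose characteristic polynomial has coefficients in $R$. By Cayley–Hamilton, $\iota^{-1}\varphi$ preserves a lattice $L$ at the generic point of the special fiber of $E_R$. Extend $a$ and $b$ to flat coherent sheaves with stalks $L$ and $\iota L$ there, and enlarge $b$ by $\iota a+\varphi a$. Lemma 4.5 now applies.

Finally, the fixed locus is closed in $h^{-1}(0)$, so it is proper. ∎

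## 5 Deformed contractions

### 5.1 Torsion-free sheaves

Let $\mu=e/k$ in lowest terms with $k\ge1$, and put $\beta=(k,e)$. Then $\langle\beta,v\rangle=k$, so $\mathcal W$ corresponds to the roots in Theorem 1.1.

Choose $\Phi$ taking the stable bundles of slope $\mu$ to skyscrapers placed in degree $1$. By the order of phases and the Euler form, $F'=\Phi(\mathcal O_p)$ is a stable bundle of rank $k$. By Lemma 2.2, $\Phi$ takes $S_\beta$ to $H^1(\mathcal O_E)$. For $s\in S_\beta$, write $Y$ for the commutative surface $Y_{\Phi s}$.

We state results for $\mu^+$. Those for $\mu^-$ follow by applying $\mathbb D$.

**Lemma 5.1.** *For $s\in S_\beta$, the functor $\Phi$ identifies $M_{\mu^+,s}$ with the space of $F'$-framed torsion-free sheaves of class $\Phi v$ on $Y$. Moreover:*

*(a) This space is smooth and K-trivial of dimension $2n$, and $\operatorname{Ext}^2(\mathcal E,\mathcal E(-D))=0$ at each point.*

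*(b) If $\sum y_i$ is the cycle of $\mathcal E^{\vee\vee}/\mathcal E$, then $\pi^+(\mathcal E)$ is the class of $\mathcal E^{\vee\vee}\oplus\bigoplus\mathcal O_{y_i}[-1]$.*

*(c) The locally free sheaves are the points shared with $M_{\mu^-,s}$, and $\pi^+$ is an isomorphism there. Their complement has codimension at least $k-1$.*

*Proof.* Compact objects on $Y$ are the complexes supported in $Y\setminus D$, which is affine over $E$. So $\mathcal T_{>\mu}$ and $\mathcal T_{\le\mu}$ become the compact complexes in degrees $\le0$ and $\ge1$ respectively. Likewise $\mathcal T_\mu$ becomes the finite length sheaves on $Y\setminus D$, placed in degree $1$.

A framed complex is a vector bundle near $D$. Thus its cohomology in nonzero degrees and the torsion of its $H^0$ are compact. The conditions of Corollary 4.3 for $\mu^+$ therefore say exactly that it is a torsion-free sheaf.

(a) Suppose there is a nonzero map $\mathcal E\to\mathcal E(-D)$, and factor it through $\mathcal E(-jD)$ with $j$ maximal. It restricts to a nonzero, hence invertible, endomorphism of $F'$. Its determinant is then a nonzero section of $\mathcal O(-jkD)$, which is absurd.

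By Serre duality, $\operatorname{Ext}^2(\mathcal E,\mathcal E(-D))=0$, and $\operatorname{Ext}^1(\mathcal E,\mathcal E(-D))$ is symplectic of dimension $-\chi(v,v)=2n$. These are the obstruction and tangent spaces for framed sheaves, and the pairings define a nondegenerate two-form [HL2, S].

(b) The direct sum is a degeneration of $\mathcal E$, and it is framed and $\mu$-semistable.

(c) The first statement follows from Corollary 4.3 and $\operatorname{Hom}(\mathcal O_y[-1],\mathcal E)=\operatorname{Hom}(\mathcal O_y,\mathcal E^{\vee\vee}/\mathcal E)$. If $\mathcal E^{\vee\vee}/\mathcal E$ has length $j$, then $\mathcal E^{\vee\vee}$ has $2(n-jk)$ moduli by the computation in (a). Its quotients of length $j$ form a scheme of dimension $j(k+1)$ [EL]. The total is $2n-j(k-1)$. ∎

If the original $F$ is a bundle, we can choose $\mu$ and $\Phi$ to undo the normalization of §4.1. So $M^{tf}(v;F)$ is one of our central fibers.

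**Proposition 5.2.** *For $\mu\notin\mathcal W$, the fiber $M_{\mu,0}$ is a smooth K-trivial birational model of $X^{[n]}$, projective over $\mathbb A^n$. The map $M_\mu\to S$ is smooth and surjective.*

*Proof.* Lemma 5.1 applies to the central fiber of every chamber. For $k=1$ the framed sheaves are twists of ideal sheaves by a fixed line bundle $q^*F'(jD)$. Hence $M_{e^+,0}\simeq X^{[n]}$ for every integer $e$.

If the subscheme meets $E\times\{x\}$, then the restriction of its ideal to that curve has a torsion summand. The transform of this summand by $\Phi^{-1}$ has nonzero rank, so $x$ is a root of $h$. Thus $h$ is the usual map to $\mathbb A^n$ on subschemes meeting $n$ distinct fibers, and so everywhere.

By Lemma 5.1(c) on both sides, crossing a nonintegral wall is birational over $\mathbb A^n$. This proves the first statement.

At a central point, Lemma 5.1(a) shows that $\operatorname{Ext}^2(\mathcal E,\mathcal E)=0$ and that $\operatorname{Ext}^1(\mathcal E,\mathcal E)\to\operatorname{Ext}^1(F,F)$ is onto. After an autoequivalence $a,b$ are sheaves on a curve, so they lift over any small extension. By (2.1), the obstruction to lifting $\eta$ for some choice of these lifts lies in $\operatorname{Ext}^2(\mathcal E,\mathcal E)$. The surjectivity lets us keep the framing.

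So $M_\mu\to S$ is smooth along the central fiber. The nonsmooth locus is closed and invariant, and all limits lie over $0$, so it is empty. The image is an invariant neighborhood of $0$, hence all of $S$. ∎

### 5.2 Regular locus

**Theorem 5.3.** *Let $n\ge2$ and $\mu=e/k\in\mathcal W$. The maps $\pi^\pm$ are isomorphisms over $S\setminus S_\beta$. Over each $s\in S_\beta$ they are birational onto their images and contract a rational curve. If $k\le2$, the contracted curves cover a divisor of the fiber.*

*Proof.* The first statement follows from Lemma 2.2 and Corollary 4.3. Let $s\in S_\beta$. If $k=1$, then Lemma 5.1(b) and the stability of $\mathcal O_y[-1]$ show that $\pi^+$ has the same fibers as the Hilbert–Chow map of $(Y\setminus D)^{[n]}$.

Let $k\ge2$. Birationality is Lemma 5.1(c). There is a framed vector bundle $\mathcal G$ of class $\Phi v+[\mathrm{pt}]$, for which $n$ is replaced by $n-k$. Indeed, for $n>k$ it exists by Proposition 5.2 and Lemma 5.1(c), and for $n=k$ this is the class of some $q^*F'(jD)$.

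The kernels of the surjections $\mathcal G\to\mathcal O_y$ are pairwise distinct points, because $\mathcal G$ has no framed automorphisms. They form a $\mathbb P^{k-1}$, which $\pi^+$ contracts. For $k=2$, varying $\mathcal G$ and $y$ sweeps out a locus of dimension $2(n-2)+2+1=2n-1$. ∎

### 5.3 Deformation and birational equivalence

Smooth K-trivial models projective over $\mathbb A^n$ are isomorphic in codimension one [KM, Theorem 3.52]. In particular $X$ is its own only such model, so assume $n\ge2$. All the models then have the same second cohomology, which by [GS] is
$$H^2(X^{[n]},\mathbb R)=H^2(E)\oplus\Lambda^2H^1(E)\oplus\mathbb R\simeq\mathbb R^3.$$
The sum map $X^{[n]}\to E$ extends to each model, since its target is an abelian variety. Let $f$ be the pullback of the point class and put $B=\mathbb A^n\times E$. As $f\ne0$, each model has $\dim N^1(-/B)\le2$.

**Theorem 5.4.** *Let $M$ be the central fiber for a chamber $(\mu_1,\mu_2)$. Then $\ell_0,\ell_1,f$ is a basis of $N^1(M/\mathbb A^n)_{\mathbb R}$, and $\ell_{\mu_1},\ell_{\mu_2}$ span the nef cone of $M/B$. The nontrivial projective birational contractions of $M$ over $\mathbb A^n$ are the Stein factorizations of its two wall contractions.*

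*Proof.* The class $\ell_{\mu_i}$ is nef and vanishes on a rational curve $\gamma_i$, by Proposition 4.4 and Theorem 5.3. These curves map to points of $B$. The average of the two classes is ample, so each is positive on the other curve. This proves the first two assertions.

A birational contraction $g$ has $R^1g_*\mathcal O=R^1g_*\omega=0$ by Grauert–Riemenschneider. By the exponential sequence its fibers have $H^1(-,\mathbb Z)=0$, so they map to points of $E$. The pullback of an ample class therefore lies on a boundary ray of the nef cone of $M/B$. This ray determines the contracted curves. ∎

The bases $\ell_0,\ell_1,f$ identify the spaces $N^1$ of all chambers. Modulo $f$, the nef cones tile an open half-plane. The walls of singular models are the rays of the $\ell_\mu$ with $\mu\in\mathcal W$. Together with Theorem 5.3 this proves part 3) of Theorem 1.1.

**Theorem 5.5.** *Every smooth K-trivial birational model $M'$ of $X^{[n]}$, projective over $\mathbb A^n$, is isomorphic to $M_{\mu,0}$ for some $\mu\in(0,\tfrac12)\setminus\mathcal W$. Any two such models are $\mathbb C^*$-equivariantly deformation equivalent.*

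*Proof.* The walls in $(0,\tfrac12)$ have $k\ge3$. By Lemma 5.1(c), the central fibers in this range agree in codimension one, together with their universal objects. So strict transform preserves the classes $\ell_\mu$.

Take a general ample class on $M'$, and write its strict transform as $x\ell_0+y\ell_{1/2}$ modulo $f$. This class is movable, so it is nonnegative on any family of curves covering a divisor. Theorem 5.3 at $\mu=0$ and at $\mu=\tfrac12$ gives $y\ge0$ and $x\ge0$.

By generality, the class is a positive multiple of $\ell_\mu$ with $\mu\in(0,\tfrac12)\setminus\mathcal W$. It is therefore ample on $M_{\mu,0}$ over $B$. A birational map which is an isomorphism in codimension one and preserves a relatively ample class is an isomorphism. Hence $M'\simeq M_{\mu,0}$.

Finally, let $L\subset S$ be a line through $0$ different from all the $S_\beta$. For $\mu\notin\mathcal W$ the families $M_\mu|_L$ are smooth and equivariant. By Theorem 5.3 they coincide over $L\setminus\{0\}$. ∎
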